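# Vortical and fundamental solitons in dipolar condensates trapped by nonlinear potentials: arbitrary eccentricity and arbitrary charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and nonlinear stability results for solitons in a three-dimensional dipolar Bose-Einstein condensate. The gas is confined harmonically along $z$, and in the $(x,y)$ plane only by a contact repulsion that grows with distance. For the quartic modulation profile, fundamental solitons and vortices of charge $\ell=1$ exist at every eccentricity when the contact repulsion dominates the dipole-dipole interaction (DDI). For perpendicular dipoles of any strength, they exist at all eccentricities close enough to 1. The critical eccentricities reported from simulations are therefore not upper limits of existence. Vortices also exist for in-plane polarization, which answers an open question. For the anti-Gaussian profile and weak coupling, vortices of every charge are orbitally stable against all small finite-energy perturbations.

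## 1. Introduction

A repulsive nonlinearity can hold a wave packet together in $D$ dimensions if its strength grows faster than $r^D$ [1,2]. The mechanism supports fundamental solitons, vortices, multipoles and rotating clusters [1–4]. To our knowledge, the evidence for their stability has been numerical. In the local two-dimensional model with an anti-Gaussian profile, stability windows were found for each charge tested, alternating with instability windows when $\ell\ge2$ [1]. For moderately steep algebraic profiles, even the $\ell=1$ vortex can be weakly unstable against a drift of its core [2].

Kishor Kumar, Muruganandam and Malomed [5] applied the mechanism to dipolar condensates, with a quartic profile and dipoles perpendicular to the plane. They computed modes with $\ell=0,1,2$ and reported that those with $\ell=0,1$ cease to exist above a critical eccentricity. They left open whether vortices exist for in-plane polarization. Such vortices have since been found numerically in a different system, dipolar quantum droplets [6]. Rigorous results are available for dipolar gases with constant coefficients [7–9]. Stability of the set of minimizers at fixed angular momentum is known in superquadratic linear traps [10].

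Our aim is to prove three results for the three-dimensional equation.

1. For the quartic profile, elliptic vortices with $\ell=1$ exist with no upper limit on the eccentricity, and also for in-plane polarization. When the contact term dominates, they are stable against perturbations of the same parity (Theorem 1).
2. For the anti-Gaussian profile and weak coupling, a vortex of any prescribed charge is orbitally stable, with no symmetry imposed on the perturbation (Theorem 2).
3. Stable fundamental solitons exist with no upper limit on the eccentricity (Theorem 3).

We use the stability argument of Cazenave and Lions [11], local minimization as in [9,12], and convexity in the density as in [8,13]. The idea that steep linear traps favor multiple charges at weak coupling is taken from Lundh [14]. Two steps are specific to nonlinear trapping. Lemma 4 shows that the soliton's tail prevents an elliptic vortex from degenerating into a real dipole mode. Lemma 5 shows that, for the anti-Gaussian profile, the vortex creates its own nearly hard wall.

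Section 2 sets up the model. Vortices are treated in Section 3 and fundamental solitons in Section 4. Section 5 states what remains open.

## 2. The mean-field model

In the units of [5], with the zero-point energy removed, the Gross-Pitaevskii equation is

$$i\psi_t=H\psi+\big(gV|\psi|^2+g_{\rm d}\,U_{\rm DD}*|\psi|^2\big)\psi,\qquad H=-\tfrac12\nabla^2+\tfrac12z^2-\tfrac12, \tag{1}$$

with $g>0$ and $g_{\rm d}\ge0$. For dipoles along a unit vector $\mathbf e$, convolution with $g_{\rm d}U_{\rm DD}$ is the Fourier multiplier

$$\lambda\left[3(\mathbf e\cdot\mathbf k)^2/k^2-1\right],\qquad \lambda=4\pi g_{\rm d}/3 .\tag{2}$$

It is bounded on $L^p$ for $1<p<\infty$ [7]. Let $(\rho,\phi,z)$ be cylindrical coordinates. We consider the quartic profile of [5], with eccentricity $\delta$,

$$V=(1+\epsilon_1x^2+\epsilon_2y^2)^2,\qquad \epsilon_{1,2}>0,\qquad \delta=\frac{\epsilon_2-\epsilon_1}{\epsilon_2+\epsilon_1},\tag{3}$$

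and the anti-Gaussian profile of [1],

$$V=\exp(2\epsilon\rho^2),\qquad\epsilon>0.\tag{4}$$

Write $N(\psi)=\|\psi\|_2^2$, $Q(\psi)=\langle\psi,H\psi\rangle$ and $L(\psi)=\langle\psi,-i\partial_\phi\psi\rangle$. Note that $Q\ge\frac12\|\nabla_\perp\psi\|_2^2$, where $\nabla_\perp=(\partial_x,\partial_y)$. The energy is

$$E(\psi)=Q(\psi)+\tfrac12I(|\psi|^2),\qquad I(n)=g\int Vn^2+g_{\rm d}\int n\,(U_{\rm DD}*n).$$

The energy space $X$ has norm $\|\psi\|_\Sigma+\|V^{1/4}\psi\|_4$, where $\|\psi\|_\Sigma^2=Q+N$ is equivalent to $\|\psi\|_{H^1}^2+\|z\psi\|_2^2$. Stationary modes are normalized by $N=1$.

The coupling felt by long in-plane waves at the center is $g_{\rm eff}=g+\lambda(3e_z^2-1)$. For profile (3) we treat two regimes.

- **(R1)** $g\ge\lambda$, with arbitrary $\epsilon_1,\epsilon_2$.
- **(R2)** $g_{\rm eff}>0$, $\epsilon_2\le1$ and $\epsilon_1<\epsilon_*$, where $\epsilon_*(g,g_{\rm d},\mathbf e)>0$ is fixed in Section 3.1.

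For perpendicular dipoles, $g_{\rm eff}=g+2\lambda$ is positive however strong the DDI is.

A *solution* of (1) means a weakly continuous $X$-valued distributional solution with constant $N$ and with $E(t)\le E(0)$. For profile (4), which we use only with $\mathbf e=\hat{\mathbf z}$, we also require constant $L$. Global solutions exist for all the data considered below. Our statements apply to every solution, so uniqueness of the flow is not needed.

A set is *stable* if solutions starting sufficiently close to it in $X$ stay arbitrarily close to it for all $t\ge0$. A mode $\psi$ is *orbitally stable* if the circle $\{e^{i\alpha}\psi\}$ is stable. Stability *within* a symmetry class refers to solutions in that class.

## 3. Vortex solitons

### 3.1. Minimization of the energy

**Lemma 1.** *The embedding $X\subset L^p$ is compact for $2\le p<6$. For profile (4), the map $\psi\mapsto\rho\psi$ is also compact from $X$ to $L^2$, so $L$ is continuous along weakly convergent sequences.*

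*Proof.* Let $n=|\psi|^2$. Then

$$\int_{|z|>Z}n\le \frac{\|z\psi\|_2^2}{Z^2},\qquad \int_{|z|<Z,\ \rho>r}n\le\Big(2Z\int_{\rho>r}\frac{dx\,dy}{V}\Big)^{1/2}\Big(\int Vn^2\Big)^{1/2}.$$

Rellich's theorem and interpolation give the first claim. For the second, split $\int_{\rho>r}\rho^2n$ at $|z|=\rho^2$. The outer part is at most $r^{-2}\|z\psi\|_2^2$. The inner part is at most $(\int_{\rho>r}2\rho^6V^{-1}dx\,dy)^{1/2}(\int Vn^2)^{1/2}$. ∎

When $g<\lambda$, the soliton must be separated from collapsing states by a barrier. We measure concentration by

$$P(\psi)=\int\|\psi(\cdot,z)\|_{L^4(\mathbb R^2)}^2\,dz\le C\|\psi\|_2\|\nabla_\perp\psi\|_2,\tag{5}$$

where the bound is the two-dimensional Gagliardo-Nirenberg inequality. Since $P^{1/2}$ is a norm, Lemma 1 and (5) show that $P$ is continuous along weakly convergent sequences in $X$.

**Lemma 2.** *Let $g\ge\lambda$ or $g_{\rm eff}>0$. There are $p_*,E_*>0$ such that $N\le2$ and $P\le p_*$ imply*

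$$I(n)\ge g\int(V-1)n^2-Q,\qquad 2E\ge Q+g\int(V-1)n^2 .\tag{6}$$

*If also $E<E_*$, then $P<p_*$. For $g\ge\lambda$ we may take $p_*=E_*=\infty$. For $g_{\rm eff}>0$ we may take finite values depending only on an upper bound for $\lambda^2/g_{\rm eff}$.*

*Proof.* The form $I(n)-g\int(V-1)n^2$ has symbol $S=g+\lambda[3(\mathbf e\cdot\mathbf k)^2/k^2-1]$. If $g\ge\lambda$, then $S\ge0$, and for every real $d$

$$I(d)\ge g\int(V-1)d^2 .\tag{7}$$

Now let $g_{\rm eff}>0$ and $\vartheta=k_\perp/k$. The projectors onto $\mathbf k$ and $\hat{\mathbf z}$ differ in norm by $\vartheta$, so

$$S\ge g_{\rm eff}-3\lambda\vartheta\ge-\frac{9\lambda^2}{4g_{\rm eff}}\vartheta^2 .$$

Let $\tilde n$ be the Fourier transform in $(x,y)$ only. We have $|\hat n|\le\int|\tilde n|\,dz$ and $\int\vartheta^2dk_z=\pi k_\perp$. Minkowski's inequality gives

$$\int\vartheta^2|\hat n|^2\frac{d\mathbf k}{(2\pi)^3}\le\frac12\Big(\int\|n(\cdot,z)\|_{\dot H^{1/2}}\,dz\Big)^2 .$$

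In each plane, the Sobolev and Hölder inequalities give
$$\|n\|_{\dot H^{1/2}}\le C\|\nabla_\perp n\|_{4/3}\le C\|\psi\|_4\|\nabla_\perp\psi\|_2 .$$
By Cauchy-Schwarz in $z$, the integral of $\vartheta^2|\hat n|^2$ is at most $CPQ$. This proves (6) for small $p_*$. Finally, (5) and (6) give $P^2\le CE$, which determines $E_*$. ∎

Define the open set
$$\mathcal U=\{\psi\in X:\ N<2,\ P<p_*,\ E<E_*\},$$
with $p_*=E_*=\infty$ in (R1). Along a solution $P$ is continuous in time. Hence a solution starting in $\mathcal U$ stays there, and it is bounded in $X$ by (6).

Global solutions with data in $\mathcal U$ are obtained by the Galerkin method. Project (1) onto increasing finite-dimensional subspaces of $C_c^\infty$ with dense union, invariant under the rotations in question. The projected flows conserve $N$ and $E$, and also $L$ in the axisymmetric case, so they obey the same bound. The Arzelà-Ascoli theorem gives a subsequence converging weakly at every time. By Lemma 1 and weak lower semicontinuity, its limit is a solution.

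Let $Y$ be $X$ or a closed subspace defined by symmetries of $E$, and put $\mathcal U_Y=\{\psi\in\mathcal U\cap Y:N=1\}$.

**Lemma 3.** *If $\mathcal U_Y$ is nonempty, $E$ attains its infimum on it. The set of minimizers is stable within $Y$.*

*Proof.* Let $\psi_j\in\mathcal U\cap Y$ satisfy $N(\psi_j)\to1$ and $\limsup E(\psi_j)\le\inf_{\mathcal U_Y}E$. By (6), a subsequence converges weakly to some $\psi\in Y$. By Lemma 1, $N$, $P$ and the dipolar energy converge. The remaining terms, $Q$ and $\int V|\psi|^4$, are weakly lower semicontinuous.

Thus $P(\psi)\le p_*$ and $E(\psi)\le\inf E<E_*$. Lemma 2 places $\psi$ in $\mathcal U_Y$, so it is a minimizer. Both semicontinuous terms must then converge, and therefore $\psi_j\to\psi$ in $X$.

If stability failed, there would be solutions whose data approach the minimizers while their values $\psi_j(t_j)$ stay away from them. These values form a sequence of the kind just considered, a contradiction. ∎

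In (R1), $\mathcal U_Y$ is nonempty for every $Y\neq\{0\}$. For (R2), take a normalized $h=(x+iy)h_0(\rho)\in C_c^\infty(\mathbb R^2)$ and the trial function

$$\pi^{-1/4}(R_xR_y)^{-1/2}\,h(x/R_x,y/R_y)\,e^{-z^2/2},\qquad R_x=\epsilon_1^{-1/2},\quad R_y=\epsilon_1^{-1/10}.$$

Uniformly for $\epsilon_2\le1$, it has
$$E=O(R_y^{-2}+R_y^3/R_x)=O(\epsilon_1^{1/5}),\qquad P=O(\epsilon_1^{3/10}).$$
We choose $\epsilon_*$ so that it belongs to $\mathcal U$ whenever $\epsilon_1<\epsilon_*$.

The first variation of $E$ inherits the symmetries of a minimizer $\psi$. Hence $e^{-i\mu t}\psi$ solves (1), that is,

$$A\psi=0,\qquad A=H+W+\Phi-\mu,\qquad W=gV|\psi|^2,\quad\Phi=g_{\rm d}U_{\rm DD}*|\psi|^2 .$$

Here $\Phi\in L^2\cap L^3$, and elliptic regularity gives $\psi\in W^{2,p}_{\rm loc}$ for all finite $p$. By (6), $\mu=Q+I>0$.

Put $a(\chi)=\langle\chi,A\chi\rangle$. Expanding the quadratic form $I$ gives the exact identity

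$$E(\chi)-\mu N(\chi)-[E(\psi)-\mu]=a(\chi)+\tfrac12I(|\chi|^2-|\psi|^2).\tag{8}$$

We also use the standard ground-state inequality. If $h>0$ solves $Ah=0$ in a domain $D$, then for $\chi$ in the $X$-closure of $C_c^\infty(D)$,

$$a(\chi)\ge\tfrac12\int_Dh^2|\nabla(\chi/h)|^2 .\tag{9}$$

This follows by integration by parts for test functions, and by Fatou's lemma in general.

### 3.2. Vortices with $\ell=1$

Let $X_{\rm odd}$ consist of the functions with $\chi(-x,-y,z)=-\chi(x,y,z)$.

**Theorem 1.** *Take profile (3), with $\mathbf e$ along any of the three coordinate axes. In (R1) and in (R2) there is a stationary mode $\psi$ that vanishes exactly on the $z$ axis and has winding number 1 around it.*

*In (R1), $\psi$ and $\bar\psi$ are, up to constant phases, the only minimizers of $E$ in $X_{\rm odd}$ at $N=1$. Each is orbitally stable within $X_{\rm odd}$.*

We minimize over the real subspace $Y$ of functions $u+iv$, where $u$ is real, odd in $x$ and even in $y$, and $v$ is real, even in $x$ and odd in $y$. The difficulty is that one component might vanish. In elliptic linear potentials, vortices do bifurcate from real dipole modes only above a threshold norm [15].

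In the present model, the nodal plane of a dipole mode continues through the tail as an infinite dark stripe, and this makes the mode energetically unstable. The next lemma makes this precise. Its last step adapts the logarithmic-cutoff Liouville argument of [16].

**Lemma 4.** *For profile (3), let $u\in X$ be a real stationary mode, odd in $x$, with $\mu>0$. Then its form $a$ takes negative values on $C_c^\infty(\{y>0\})$.*

*Proof.* Suppose not. Define
$$w_j=\sqrt{gV(0,j)}\,u(x,y+j,z),\qquad \beta_j=\frac{V(x,y+j)}{V(0,j)},\qquad \Phi_j=\Phi(x,y+j,z).$$
Then

$$Hw_j+\beta_jw_j^3+\Phi_jw_j=\mu w_j .$$

On each vertical cylinder, $\beta_j\to1$ uniformly and $\Phi_j\to0$ in $L^2$.

Let $\zeta(x,y)$ be any translate of a fixed smooth cutoff, with $0\le\zeta\le1$ and $\zeta=1$ on a unit disk. Testing with $\zeta^8w_j$ gives

$$Q(\zeta^4w_j)+\int\beta_j\zeta^8w_j^4+\int\Phi_j\zeta^8w_j^2=\int(\mu\zeta^8+8\zeta^6|\nabla\zeta|^2)w_j^2 .$$

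Put $F_j=\|\zeta^4w_j\|_\Sigma^2+\int\zeta^8w_j^4$. The $\Phi_j$ term is $o(1)F_j$. For large $j$, Hölder's inequality and the integrability of $(1+|z|)^{-4}$ give

$$F_j\le C\int\zeta^6w_j^2\le C\|(1+|z|)\zeta^4w_j\|_2\,\|\zeta^2w_j\|_4\le CF_j^{3/4}.$$

So $\limsup F_j\le C$, with $C$ independent of the disk.

A subsequence therefore converges weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. Its limit $w$ is odd in $x$, solves $Hw+w^3=\mu w$, and satisfies

$$\int_{D\times\mathbb R}\big[|\nabla w|^2+(1+z^2)w^2+w^4\big]\le C\quad\text{for every unit disk }D.\tag{10}$$

Any test function, shifted by a large $j$ along $y$, is supported in $y>0$. Passing to the limit shows that

$$a_\infty(\chi)=Q(\chi)+\int(w^2-\mu)|\chi|^2\ge0\qquad\text{for all }\chi\in C_c^\infty(\mathbb R^3).$$

Let $\zeta_r$ equal 1 for $\rho<r$, equal $\ln(r^2/\rho)/\ln r$ for $r<\rho<r^2$, and vanish beyond. Let $w_+=\max(w,0)$. Testing the equation for $w$ with $\zeta_r^2w_+$ and using (10), we obtain

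$$a_\infty(\zeta_rw_+)=\tfrac12\int w_+^2|\nabla\zeta_r|^2=O(1/\ln r).$$

The Cauchy-Schwarz inequality for the nonnegative form $a_\infty$ now gives $a_\infty(w_+,\chi)=0$ for every test function $\chi$. Thus $w_+$ is a nonnegative solution of $(H+w^2-\mu)w_+=0$ that vanishes on $x=0$. Harnack's inequality forces $w_+\equiv0$, and oddness gives $w\equiv0$.

Then $a_\infty\ge0$ says that $H\ge\mu>0$. This is false, since the spectrum of $H$ starts at 0. ∎

*Proof of Theorem 1.* Lemma 3 gives a minimizer $\psi=u+iv$ in $\mathcal U_Y$. Replacing $u$ by ${\rm sgn}(x)|u|$ and $v$ by ${\rm sgn}(y)|v|$ changes neither $Q$ nor the density. We may therefore assume $xu\ge0$ and $yv\ge0$. Since $Au=Av=0$, Harnack's inequality shows that each component either vanishes identically or is strictly positive on its half-space.

Suppose $v\equiv0$. For real $\chi$, even in $x$ and odd in $y$, the function $\psi_s=(u+is\chi)/\sqrt{1+s^2N(\chi)}$ lies in $\mathcal U_Y$ for small $s$. By (8),
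$$E(\psi_s)-E(u)=s^2a(\chi)+O(s^4),$$
so $a(\chi)\ge0$. Inequality (9) with $h=u$ also gives $a\ge0$ on functions odd in $x$.

Because $A$ commutes with both reflections, $a\ge0$ on all functions odd in $y$. By odd extension, $a\ge0$ on $C_c^\infty(\{y>0\})$, contradicting Lemma 4. Exchanging $x$ and $y$ excludes $u\equiv0$.

Hence $xu+yv>0$ off the axis. So $\psi$ has no zeros there and has the same winding number as $x+iy$.

Now assume (R1). Write a normalized $\chi\in X_{\rm odd}$ as $\chi_1+\chi_2$, with the parities of $u$ and $v$ respectively. By (9), $a(\chi)=a(\chi_1)+a(\chi_2)\ge0$, with equality only if $\chi=c_1u+c_2v$. By (7) and (8), $E(\chi)\ge E(\psi)$, and equality requires

$$|c_1u+c_2v|^2=u^2+v^2 .$$

Restricting to $y=0$ and to $x=0$ gives $|c_1|=|c_2|=1$, and then $c_2=\pm ic_1$. The minimizers therefore form two disjoint circles, whose union is stable by Lemma 3. Solutions are continuous in $L^2$, so they cannot jump from a neighborhood of one circle to a neighborhood of the other. ∎

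For $\mathbf e=\hat{\mathbf x}$ or $\hat{\mathbf y}$ and $g\geq\lambda$, Theorem 1 answers the question about in-plane polarization posed in [5]. The parity restriction excludes the drift of the core. In view of the drift instability computed in [2], we do not expect that it can be removed in general.

### 3.3. Vortices with arbitrary $\ell$

Let $\mathbf e=\hat{\mathbf z}$, let $V$ be isotropic, and put $Y_\ell=\{f(\rho,z)e^{i\ell\phi}\}\cap X$ for $\ell\ge1$. Replacing $f$ by $|f|$ and using Harnack's inequality, we may take a minimizer in $\mathcal U_{Y_\ell}$ with $f>0$ off the axis. Inequality (9), applied to $A+\ell^2/(2\rho^2)$, gives $a\ge0$ on every angular harmonic $m$ with $|m|\ge\ell$. On their span, the null space of $a$ is spanned by $\psi$ and $\bar\psi$.

For the isotropic quartic profile in (R1), this yields a vortex of every charge. By the last part of the preceding proof, it is orbitally stable within the class $\chi(\phi+\pi/\ell)=-\chi(\phi)$. For profile (4), the symmetry restriction can be dropped altogether.

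**Theorem 2.** *Take profile (4) and $\mathbf e=\hat{\mathbf z}$. For every $\ell\ge1$ and $\epsilon>0$ there is $g_\ell\in(0,1)$ with the following property. If*

$$0<g<g_\ell,\qquad 0\le g_{\rm d}\le|\ln g|^{-4},$$

*then (1) has an orbitally stable vortex $f(\rho,z)e^{i\ell\phi}$ with $f>0$ for $\rho>0$.*

Any fixed ratio $g_{\rm d}/g$ is allowed for small $g$, including the dipole-dominated ratio $3/2$ used in [5].

Throughout the proof, $\Lambda=\ln(1/g)$ is large. The positive constants $c,C$ do not depend on $g$ or $g_{\rm d}$. Since $\lambda^2/g_{\rm eff}\le\lambda/2\le1$, we can fix $p_*$ and $E_*\le1$ independently of both.

**Step 1. Size of the vortex.** Take a trial function in $Y_\ell$ with axial profile $e^{-z^2/2}$ and a fixed planar shape, dilated to fill $\rho^2<\Lambda/(4\epsilon)$. There $gV\le g^{1/2}$, so $E\le C/\Lambda$ and $P\le C\Lambda^{-1/2}$. Lemma 3 gives a minimizer $\psi=fe^{i\ell\phi}$. Put $n=f^2$. By (6), $\|\psi\|_\Sigma\le C$ and $\int Wn\le C$.

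We claim that

$$\int\rho^4n\le C\Lambda^2 .\tag{11}$$

The region $\rho^2\le\Lambda/\epsilon$ contributes at most $C\Lambda^2$, and the region $|z|>\rho^2$ at most $\int z^2n$. In the remainder $gV\ge V^{1/2}$, so its contribution is at most $(\int Wn)^{1/2}(\int2\rho^{10}V^{-1/2}dx\,dy)^{1/2}\le C$.

By (11) and Cauchy-Schwarz,
$$Q\ge\frac{\ell^2}2\int \frac n{\rho^2}\ge\frac{\ell^2}{2}\Big(\int\rho^4n\Big)^{-1/2}\ge \frac c\Lambda .$$
Since $Q-\lambda\int n^2\le\mu\le2E$, we obtain

$$c/\Lambda\le\mu\le C/\Lambda .\tag{12}$$

**Step 2. The dipolar potential.** The stationary equation implies $-\frac14\nabla^2n+Wn\le(1+|\Phi|)n$. Multiply by $gV\zeta^4n$, where $\zeta\in C_c^\infty(\mathbb R^3)$ is a cutoff with $0\le\zeta\le1$ and uniformly bounded first and second derivatives. Integration by parts gives

$$\int\zeta^4W^2n\le\frac18\int n^2\nabla^2(gV\zeta^4)+\int(1+|\Phi|)\zeta^4Wn\le C\int(1+\rho^2+|\Phi|)\zeta^2Wn .$$

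Also $\|\Phi\psi\|_2\le\|\Phi\|_3\|\psi\|_6\le C$. Applying Cauchy-Schwarz and (11), and letting $\zeta\to1$, we get $\|W\psi\|_2\le C\Lambda$. Hence $\|H\psi\|_2\le C\Lambda$.

The inequality $\|(-\nabla^2+z^2)\psi\|_2^2\ge\|\nabla^2\psi\|_2^2-2\|\psi\|_2^2$ then gives $\|\psi\|_{H^2}\le C\Lambda$. The space $H^2(\mathbb R^3)$ is an algebra embedded in $L^\infty$, and multiplier (2) is bounded on it. Therefore

$$\|\Phi\|_\infty\le Cg_{\rm d}\|\psi\|_{H^2}^2\le C\Lambda^{-2}=o(\mu).\tag{13}$$

**Step 3. The self-induced wall.** Let $j_m$ be the first positive zero of the Bessel function $J_{|m|}$, and set $\nu_m=j_m^2/2$. Define $R$ by $\mu=\nu_\ell/R^2$. By (12), $R^2$ is comparable to $\Lambda$.

**Lemma 5.** *Fix $0<\eta\le1/4$ and put $R_2^2=(1+4\eta)R^2$. There is $c_\eta>0$ such that, for small $g$,*

$$\tfrac12z^2+W(\rho,z)\ge c_\eta\rho^2\qquad\text{for all }\rho\ge R_2\text{ and all }z .$$

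*Proof.* We use a comparison principle of Brezis-Oswald type [17]. Let $H_\ell=H+\ell^2/(2\rho^2)$. Suppose $h(\rho,z)\ge0$ has finite energy in an axisymmetric domain, $h\le f$ on its boundary, and

$$(H_\ell+\Phi-\mu+gVh^2)h\le0\tag{14}$$

inside. Let $\chi=(h-f)_+$, extended by zero. Subtracting the equation for $f$ and testing with $\chi$ gives
$$0\le a(\chi e^{i\ell\phi})\le\int gV(f^2-h^2)h\chi .$$
The last integral is negative unless $\chi=0$. Thus $h\le f$.

*Inner comparison.* Let $R_1^2=(1+\eta)R^2$. In $\rho<R_1$ take
$$h_1=sJ_\ell(j_\ell\rho/R_1)e^{-z^2/2},\qquad gV(R_1)s^2=\eta\mu/4 .$$
Then $H_\ell h_1=\mu h_1/(1+\eta)$ and $gVh_1^2\le\eta\mu/4$. By (13), inequality (14) holds for small $g$. Evaluating $f\ge h_1$ at $\rho=R$ yields

$$W(R,z)\ge cR^{-2}\exp(-2\epsilon\eta R^2-z^2),\tag{15}$$

where constants may now depend on $\eta$.

*Outer comparison.* Fix $\rho_0\ge R_2$ and set
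$$q=\tfrac12\epsilon(\rho_0+R),\qquad Z=\gamma\rho_0,\qquad \gamma=\min\{\epsilon/4,\sqrt{\epsilon\eta/2}\}.$$
In the domain $R<\rho<\rho_0+1/q$, $|z|<Z$, take

$$h_2=\frac{q\,e^{-5-\epsilon\rho_0^2}}{\sqrt g}\sqrt{\frac{\rho_0}{\rho}}\;\sinh\big[1+q(\rho_0-\rho)\big]\cos\frac{\pi z}{2Z}.$$

All estimates below hold for large $R$, uniformly in $\rho_0$. We have $gVh_2^2\le\frac14q^2e^{G(\rho)}$, where

$$G(\rho)=-8+\ln(\rho_0/\rho)+2\epsilon(\rho^2-\rho_0^2)+2q(\rho_0-\rho)$$

is convex. Since $q\ge\epsilon\rho_0/2$, the outer endpoint satisfies $G(\rho_0+1/q)\le-2+o(1)$.

At the inner endpoint, $\rho_0^2-R^2$ is at least $4\eta R^2$ and at least $2\eta\rho_0^2$, hence at least their mean. Thus

$$G(R)=-8+\ln(\rho_0/R)-\epsilon(\rho_0^2-R^2)\le\ln\rho_0-2\epsilon\eta R^2-\epsilon\eta\rho_0^2<0.\tag{16}$$

By convexity, $gVh_2^2\le q^2/4$ throughout the domain. Direct differentiation, together with $Z\le q/2$, gives

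$$\frac{H_\ell h_2}{h_2}=-\frac{q^2}2+\frac{\ell^2-1/4}{2\rho^2}+\frac{\pi^2}{8Z^2}+\frac{z^2-1}2\le-\frac38q^2 .$$

So (14) holds.

The function $h_2$ vanishes on the boundary except at $\rho=R$. There, (15), (16) and $z^2\le\epsilon\eta\rho_0^2/2$ give
$$h_2^2/f^2\le C\rho_0^5e^{-\epsilon\eta\rho_0^2/2}<1 .$$
Hence $f\ge h_2$. At $\rho=\rho_0$ this gives $W\ge cq^2\ge c\rho_0^2$ for $|z|\le Z/2$. For $|z|>Z/2$, we already have $z^2/2\ge\gamma^2\rho_0^2/8$. ∎

**Step 4. A spectral gap in a rotating frame.** Elbert and Laforgia [18] proved that the square of the first positive zero of $J_\alpha$ is a convex function of $\alpha\ge0$. This function is analytic and exceeds $\alpha^2$, so it is affine on no interval and is strictly convex. It is also increasing. Therefore

$$\omega=\tfrac12(\nu_{\ell+1}-\nu_{\ell-1}),\qquad\kappa=\tfrac12(\nu_{\ell+1}+\nu_{\ell-1})-\nu_\ell$$

are positive, and

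$$\nu_m-\nu_\ell-\omega(m-\ell)\ge\kappa\qquad(m\in\mathbb Z,\ m\ne\ell).\tag{17}$$

For $m\ge0$ this is convexity. For $m<0$ the left side exceeds its value at $m=0$.

Let $H_z=\frac12(-\partial_z^2+z^2-1)$, and let $\Pi$ project onto its ground state. Then $H_z+W\ge1-\Pi$. Lemma 5 also gives $H_z+W\ge2c\rho^2\mathbf 1_{\rho>R_2}$. Averaging these bounds,

$$H+W\ge T+\tfrac12(1-\Pi),\qquad T=-\tfrac12\nabla_\perp^2+c\rho^2\mathbf 1_{\rho>R_2}.$$

In the variable $s=\rho/R_2$, the operator $R_2^2T$ becomes $-\frac12\nabla_s^2+\sigma s^2\mathbf 1_{s>1}$, with $\sigma=cR_2^4\to\infty$. In each angular harmonic its eigenvalues tend to those of the Dirichlet unit disk. Indeed, normalized sequences of bounded energy are precompact in $L^2$ and their limits vanish for $s>1$, so the min-max principle applies.

Let $\tau_m/R^2$ be the bottom of the spectrum of $H+W$ in harmonic $m$. Let $\tau'/R^2$ be its second min-max value in harmonic $\ell$, and let $\nu'>\nu_\ell$ be the second disk eigenvalue in that harmonic. As $g\to0$,

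$$\liminf\tau_m\ge\frac{\nu_m}{1+4\eta},\qquad\liminf\tau'\ge\frac{\nu'}{1+4\eta}.\tag{18}$$

Bounding $m^2/(2s^2)+\sigma s^2\mathbf 1_{s>1}$ from below gives an estimate uniform in $m$:

$$\tau_m\ge\tfrac12\min\{m^2/2,\ |m|\sqrt{2\sigma}\}.\tag{19}$$

We can now fix small $\theta\in(0,\frac12)$ and $\eta$, with $\nu'>(1+4\eta)\nu_\ell$, such that for all small $g$

$$(1-\theta)\tau_m-\nu_\ell-\omega(m-\ell)\ge\kappa/2\qquad(m\ne\ell).\tag{20}$$

For $|m|\ge8(\omega+\nu_\ell+\kappa)$, this follows from (19) once $\sigma$ is large. Finitely many $m$ remain, and for them it follows from (17) and (18).

Set $\Omega=\omega/R^2$ and
$$b(\chi)=a(\chi)-\Omega\,[L(\chi)-\ell N(\chi)].$$
This form is diagonal in $m$, and $\psi$ lies in its kernel. In each harmonic $m\ne\ell$, (13) and (20) give $b\ge\theta Q+\kappa N/(4R^2)$.

In harmonic $\ell$ we have $b=a\ge0$. By (13) and (18), its second min-max value is at least $c/R^2$. So $a\ge cN/R^2$ on the orthogonal complement of $\psi$, and there also $Q\le a+2\mu N\le Ca$. Summing over harmonics,

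$$b(\chi)\ge cR^{-2}\|\chi^\perp\|_\Sigma^2,\qquad\chi^\perp=\chi-\langle\psi,\chi\rangle\psi .\tag{21}$$

**Step 5. Nonlinear stability.** By (8), with $d=|\chi|^2-|\psi|^2$,

$$\mathcal L(\chi):=E(\chi)-\mu N(\chi)-\Omega[L(\chi)-\ell N(\chi)]-[E(\psi)-\mu]=b(\chi)+\tfrac12I(d).$$

Let $\chi\in\mathcal U$, so that $\|\chi\|_\Sigma\le C$. Choose its phase so that $\chi=s\psi+\chi^\perp$ with $s\ge0$. Since $|s-1|\le|s^2-1|\le|N(\chi)-1|+N(\chi^\perp)$, we have

$$\|d\|_2\le C\|\chi-\psi\|_\Sigma\le C\big(\|\chi^\perp\|_\Sigma+|N(\chi)-1|\big).$$

By (2), $I(d)\ge g\int Vd^2-\lambda\|d\|_2^2$. Moreover $\lambda\le C\Lambda^{-4}=o(R^{-2})$. Together with (21), this gives

$$\mathcal L(\chi)+C|N(\chi)-1|^2\ \ge\ cR^{-2}\min_\alpha\|\chi-e^{i\alpha}\psi\|_\Sigma^2+\frac g2\int Vd^2 .\tag{22}$$

The left side is continuous on $X$ and vanishes on the orbit of $\psi$. A solution starting near the orbit stays in $\mathcal U$, and along it the left side never exceeds its initial value.

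Finally, suppose the right side tends to zero along a sequence $\chi_j$. After adjusting phases, $\chi_j\to\psi$ in the $\Sigma$ norm and $\int V|\chi_j|^4\to\int V|\psi|^4$. Hence $\chi_j\to\psi$ in $X$. This proves Theorem 2. ∎

## 4. Fundamental solitons ($\ell=0$)

**Theorem 3.** *Take profile (3) and any direction $\mathbf e$. In (R1) and in (R2), the minimizers of $E$ on $\mathcal U_X$ form a nonempty stable set. Each is a positive function times a constant phase. In (R1) the minimizer is global, unique up to phase, and orbitally stable.*

*Proof.* Existence and stability of the set follow from Lemma 3. If $\chi$ is a minimizer, so is $\psi=|\chi|$, because $|\nabla|\chi||\le|\nabla\chi|$. Harnack's inequality gives $\psi>0$. Identity (8) gives $a(\chi)=0$, and (9) then makes $\chi/\psi$ constant.

In (R1), both terms on the right of (8) are nonnegative for every $\chi$. Any minimizer thus has $a(\chi)=0$ and is a multiple of this same $\psi$. ∎

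Reference [5] reports critical eccentricities $0.904$ for $\ell=0$ and $0.923$ for $\ell=1$, at $g=20$ and $g_{\rm d}=30$. For $g=20$ and perpendicular dipoles, Theorems 1 and 3 show that both modes exist in each of these cases:

- for every $\delta\in[0,1)$ and every $\epsilon_2$, if $g_{\rm d}\le15/\pi$;
- for every $\delta\in[0,1)$, if $g_{\rm d}=30$ and $\epsilon_2<\min\{1,\epsilon_*\}$;
- for every $\delta$ sufficiently close to 1, if $g_{\rm d}=30$ and $\epsilon_2=0.1$, the value used in the examples of [5].

## 5. Conclusion

We have proved that elongating the quartic pseudopotential sets no upper limit on the existence of fundamental solitons or unit vortices. Vortices also exist for in-plane polarization. For the anti-Gaussian profile and weak coupling, a vortex of any charge builds a wall steep enough to make it a strict local minimizer, up to phase, of the energy in a rotating frame. It is then stable for all times against arbitrary small perturbations.

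Several questions remain open. The thresholds $\epsilon_*$ and $g_\ell$ have not been evaluated, so we make no claim for the particular values $g=20$, $g_{\rm d}=30$, $\epsilon_1=0.05$, $\epsilon_2=0.1$ simulated in [5]. For the quartic profile, vortex stability is proved only in (R1) and only within symmetry classes. In (R2), stability is proved for the set of fundamental minimizers, whose uniqueness is not established. Extending Theorem 2 to anisotropic profiles would need a different method, because angular momentum is then not conserved.
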